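\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finitely presented groups that are not C*-simple]
{Finitely presented groups with the unique trace property that are not C*-simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced C*-algebra of a discrete group has a unique tracial state exactly when the amenable radical of the group is trivial. Le Boudec showed that this does not force the algebra to be simple. We show that it does not do so even for finitely presented groups. For every $d \geq 5$ we give an explicit finite presentation of a non-amenable simple group which acts on the $(d+1)$-regular tree with amenable stabilizers and is not C*-simple. These groups are of type $F_3$ but not of type $FP_4$. It follows that a group with the unique trace property need not be a limit of C*-simple groups, and that no algorithm decides C*-simplicity among finitely presented groups with the unique trace property.
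\end{abstract}

\subjclass[2020]{Primary 46L05; Secondary 20E08, 20E32, 20F65, 43A07}
\keywords{reduced C*-algebra, simplicity, unique trace, finitely presented simple group, groups acting on trees}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a discrete group, and write $\ca_r(G)$ for the C*-algebra generated by its left regular representation $\lambda_G$. One calls $G$ \emph{C*-simple} if $\ca_r(G)$ has no non-trivial closed ideal. One says that $G$ has the \emph{unique trace property} if the vector state at $\delta_1$ is the only tracial state on $\ca_r(G)$. Either property forces the amenable radical of $G$, its largest amenable normal subgroup, to be trivial. For about forty years after the work of Powers \cite{P1975} it was not known whether these three conditions coincide. Breuillard, Kalantar, Kennedy and Ozawa proved that two of them do.

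\begin{thm}[{\cite[Theorem 1.3]{BKKO}}] \label{thm:bkko}
For a discrete group, the unique trace property is equivalent to the triviality of the amenable radical.
\end{thm}

Building on \cite{KK}, they also showed that all three conditions coincide for several large classes of groups. Le Boudec \cite{L2017} then proved that they do not coincide in general. His examples act on trees with amenable stabilizers, as do the later ones in \cite{IO,BIO}. Some of these groups are finitely generated, but to our knowledge no finitely presented example has been found. The natural candidate was Thompson's group $T$, which fails to be C*-simple precisely if Thompson's group $F$ is amenable \cite{HO,LM}. A proof that $F$ is non-amenable has recently been announced \cite{OpenAI}, and this would remove that candidate.

In this paper we show that finite presentability does not restore the equivalence.

\begin{thm} \label{thm:main}
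There is a finitely presented non-amenable simple group that is not C*-simple. In particular, a finitely presented group can have the unique trace property without being C*-simple.
\end{thm}

The presentation is short enough to be given here. Fix $d \geq 5$, and let $A = \Alt\{1,\ldots,d\}$ and $B = \Alt\{0,1,\ldots,d\}$. Let $C = \{c_a : a \in A\}$ be a second copy of $A$, and let $P = A * C$. Define a homomorphism to the permutational wreath product $P \wr A = P^d \rtimes A$ by
\begin{equation} \label{eq:psi}
\psi : P \to P \wr A, \qquad \psi(a) = a, \qquad \psi(c_a) = (c_a, a, 1, \ldots, 1).
\end{equation}
Here $\psi(a)$ lies in the permutation group, while the entries of $\psi(c_a)$ lie in $P$. The stabilizer of $0$ in $P \wr B = P^{d+1} \rtimes B$ is $P \times (P \wr A)$. Take two copies of the finitely presented group $P \wr B$, distinguish the second by a prime, and set
\begin{equation} \label{eq:presentation}
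G_d = \big\langle\, P \wr B,\ (P \wr B)' \ \big|\ (p,\psi(q)) = (q,\psi(p))' \ \text{ for } p,q \in A \cup C \,\big\rangle.
\end{equation}
Theorem \ref{thm:main} is a consequence of the following more precise statement.

\begin{thm} \label{thm:precise}
For every $d \geq 5$, the group $G_d$ has the following properties.
\begin{enumerate}
\item It acts faithfully on the $(d+1)$-regular tree, transitively on edges and with amenable stabilizers.
\item It is simple and non-amenable, and so has the unique trace property.
\item It is not C*-simple.
\end{enumerate}
Moreover, the groups $G_d$ are pairwise non-isomorphic.
\end{thm}

We also determine the finiteness properties of these groups exactly. Recall that a group is of type $F_n$ if it has a classifying space with finite $n$-skeleton, so that type $F_2$ means finitely presented. It is of type $FP_n$ if the trivial module $\bZ$ has a projective resolution that is finitely generated in degrees at most $n$.

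\begin{thm} \label{thm:finiteness}
For every $d \geq 5$, the group $G_d$ is of type $F_3$ but not of type $FP_4$.
\end{thm}

Finite presentability has two consequences that the earlier examples do not provide.

\begin{cor} \label{cor:isolated}
There is a finitely generated group with the unique trace property which is not a limit of C*-simple groups in the space of marked groups.
\end{cor}

\begin{cor} \label{cor:undecidable}
There is no algorithm which, given a finite presentation of a group with the unique trace property, decides whether the group is C*-simple.
\end{cor}

Let us explain the construction and its sources. The reason that $G_d$ is not C*-simple is the one found by Le Boudec \cite{L2017}: it acts on a tree with amenable stabilizers, and some non-trivial elements fix a half-tree. We use this through the identity $(1-g)(1-h) = 0$ for permutations with disjoint supports, as in \cite{HO}. The difficulty is to obtain such an action from finitely many relations. Locally finite stabilizers cannot work. Indeed, a finitely presented group that acts on a tree also acts on a tree whose stabilizers are finitely generated subgroups of the original ones \cite[Chapter VI]{DD}, so it is virtually free if these are locally finite.

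We therefore build the stabilizers from a finitely generated amenable group $N$ satisfying $N \cong N \wr A$. Groups with this property go back to P.~M.~Neumann \cite{N1986}, and their amenability comes from \cite{BKN}; see also \cite{Bri}. The group $N$ is not finitely presented. However, the map $\psi$ in \eqref{eq:presentation} is not injective, and its kernel propagates along the tree and produces all the missing relations.

A self-similar group was used in a similar way by Grigorchuk \cite{G1998}, to obtain a finitely presented HNN extension, and by R\"over and Nekrashevych \cite{R1999,Nek}, to obtain finitely presented simple groups. Grigorchuk's extension is amenable, while the R\"over--Nekrashevych groups are C*-simple \cite{LM}. The point of \eqref{eq:presentation} is that it lies between these two constructions. Its decomposition as an amalgam is modelled on that of the universal groups of Burger and Mozes \cite{BM}, and the proof that it is simple is Tits' argument \cite{T1970}.

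Besides this introduction there are six sections. Section \ref{sec:layered} introduces the group $N$. In Section \ref{sec:tree} we form an amalgam from it and prove that the amalgam is simple, and in Section \ref{sec:ideal} we exhibit an ideal in its reduced C*-algebra. Section \ref{sec:presentation} identifies the amalgam with $G_d$ and completes the proofs of Theorems \ref{thm:main} and \ref{thm:precise}. Theorem \ref{thm:finiteness} is proved in Section \ref{sec:finiteness}, and the two corollaries in Section \ref{sec:consequences}.

\subsection*{Scope}
The principal open problem in this area is whether every C*-simple group is selfless in the sense of Robert \cite{Rob}; see \cite[Problem XCI]{STW} and \cite{Oz}. We have not been able to settle it, and nothing below bears on it. Our results are narrower than those of \cite{BKKO}. They answer, for finitely presented groups, the question that motivated that paper.

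\section{A self-similar amenable group} \label{sec:layered}

In this section we construct an amenable quotient $N$ of $P$ on which $\psi$ becomes an isomorphism. The arguments are standard for groups acting on rooted trees, and we include them for completeness.

\subsection{Definitions}
Throughout the paper $d \geq 5$ is fixed, $D = \{1,\ldots,d\}$ and $D^+ = D \cup \{0\}$. Thus $A = \Alt(D)$ is the stabilizer of $0$ in $B = \Alt(D^+)$, and both groups are non-abelian and simple. In a wreath product, a permutation $\sigma$ acts by $\sigma (h_x)_x \sigma^{-1} = (h_{\sigma^{-1}x})_x$. We write $[g,h] = ghg^{-1}h^{-1}$.

\begin{lem} \label{lem:onto}
The homomorphism $\psi : P \to P \wr A$ is surjective.
\end{lem}

\begin{proof}
The image contains the permutation group $A$. For $\sigma = (1\,3\,4)$ and $a,b \in A$ we have $\sigma \psi(c_b) \sigma^{-1} = (1,b,c_b,1,\ldots,1)$, and hence
\[
[\psi(c_a), \sigma\psi(c_b)\sigma^{-1}] = (1,[a,b],1,\ldots,1).
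\]
Since $A$ is perfect, the image contains $(1,a,1,\ldots,1)$ for every $a \in A$. It therefore also contains $(c_a,1,\ldots,1)$. As $A$ is transitive on $D$, it contains $P^D$.
\end{proof}

Define an increasing sequence of normal subgroups of $P$ by
\[
R_0 = \{1\}, \qquad R_{j+1} = \psi^{-1}(R_j^D),
\]
and let $R = \bigcup_j R_j$ and $N = P/R$. Then $\psi^{-1}(R^D) = R$. Together with Lemma \ref{lem:onto}, this gives
\begin{equation} \label{eq:psiR}
\psi(R) = R^D,
\end{equation}
and shows that $\psi$ induces an isomorphism
\begin{equation} \label{eq:layered}
\psi : N \xrightarrow{\ \cong\ } N \wr A.
\end{equation}
The group $N$ is perfect, because it is generated by quotients of $A$ and $C$.

\subsection{Contraction and amenability}
Let $D^*$ be the rooted tree of finite words over $D$. The group $P$ acts on $D^*$ by the recursive rule
\[
p(xw) = \sigma(x)\, p_{\sigma(x)}(w) \quad \text{if } \psi(p) = (p_y)_{y \in D}\,\sigma,
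\]
for $x \in D$ and $w \in D^*$. In particular, $p$ acts trivially if and only if $\sigma = 1$ and every $p_y$ acts trivially. The subgroup $A$ acts faithfully by permuting the first letter. The element $c_a$ fixes every word of length one and sends $2x$ to $2a(x)$, so $C$ also acts faithfully.

\begin{lem} \label{lem:contraction}
The kernel of the action of $P$ on $D^*$ is $R$.
\end{lem}

\begin{proof}
By induction on $j$, each $R_j$ acts trivially. For the converse, let $\ell(p)$ be the least $k \geq 0$ such that $p \in A(CA)^k$. If $\ell(p) = k$, then we can write
\[
p = (\sigma_1 \gamma_1 \sigma_1^{-1}) \cdots (\sigma_k \gamma_k \sigma_k^{-1})\, \sigma, \qquad \sigma_i, \sigma \in A,\ \gamma_i \in C.
\]
Each coordinate $p_y$ of $\psi(p)$ is a product of $k$ factors, the $i$-th of which is a coordinate of $\psi(\gamma_i)$ and so lies in $A$ or in $C$. After we multiply together adjacent factors from the same group, the factors alternate between $A$ and $C$. Hence $\ell(p_y) \leq \lceil k/2 \rceil$.

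Suppose now that $p$ acts trivially. We show by induction on $\ell(p)$ that $p \in R$. If $\ell(p) \leq 1$, then $p = \sigma_1 \gamma_1 \sigma_1^{-1} \sigma$. The action on words of length one shows that $\sigma = 1$. Then $\gamma_1$ acts trivially, so $p = 1$. If $\ell(p) \geq 2$, then $\psi(p) = (p_y)_y$, where each $p_y$ acts trivially and $\ell(p_y) < \ell(p)$. Thus $\psi(p) \in R^D$ and $p \in R$.
\end{proof}

We may therefore regard $N$ as a group of automorphisms of $D^*$. Let $N(j)$ be the subgroup of $N$ fixing every word of length $j$. Then $N(0) = N$ and
\begin{equation} \label{eq:levels}
N(j+1) = \psi^{-1}(N(j)^D), \qquad \bigcap_j N(j) = \{1\}.
\end{equation}

The \emph{section} of an automorphism $g$ of $D^*$ at a word $u$ is the automorphism $g|_u$ determined by $g(uw) = g(u)\, g|_u(w)$. One calls $g$ \emph{automatic} if it has finitely many distinct sections. One calls it \emph{bounded} if the number of words $u$ of length $n$ with $g|_u \neq 1$ is bounded independently of $n$. We will use the following theorem of Bartholdi, Kaimanovich and Nekrashevych.

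\begin{thm}[\cite{BKN}] \label{thm:bkn}
For every finite alphabet $D$, the bounded automatic automorphisms of $D^*$ form an amenable group.
\end{thm}

\begin{prop} \label{prop:amenable}
The group $N$ is amenable.
\end{prop}

\begin{proof}
An element $a \in A$ has trivial sections at all non-empty words. The section of $c_a$ is $c_a$ at the words $1^n$, is $a$ at the words $1^n2$, and is trivial elsewhere. So the generators of $N$ are bounded and automatic, and Theorem \ref{thm:bkn} applies.
\end{proof}

\section{The amalgam and its tree} \label{sec:tree}

In this section we assemble copies of $N$ into a simple group $G$ acting on a regular tree. It will turn out in Section \ref{sec:presentation} that $G \cong G_d$.

\subsection{Definitions}
The stabilizer of $0$ in $N \wr B$ is the subgroup $N \times (N \wr A)$ of index $d+1$, where the first factor is the coordinate indexed by $0$. Let $E = N \times N$. By \eqref{eq:layered}, the two maps
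\[
\alpha(p,q) = (p,\psi(q)), \qquad \beta(p,q) = (q,\psi(p))
\]
are isomorphisms from $E$ onto this stabilizer. Let $V$ and $V'$ be two copies of $N \wr B$. Embed $E$ in $V$ by $\alpha$ and in $V'$ by $\beta$, and define
\[
G = V *_E V'.
\]

Let $T$ be the Bass--Serre tree of this amalgam \cite{Serre}. It is regular of degree $d+1$. For an oriented edge $f$, we write $o(f)$ for its origin, $t(f)$ for its terminus and $\bar f$ for its reverse. There is a base edge $e$ with stabilizer $E$, whose origin $v$ has stabilizer $V$ and whose terminus $v'$ has stabilizer $V'$. The oriented edges form two orbits, $Ge$ and $G\bar e$, which are distinguished by the orbit of the origin. All stabilizers are amenable by Proposition \ref{prop:amenable}.

We say that $f'$ \emph{follows} $f$ if $o(f') = t(f)$ and $f' \neq \bar f$. We write $T_f$ for the \emph{half-tree} consisting of the vertices that are closer to $t(f)$ than to $o(f)$.

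\subsection{Subgroups supported on half-trees}
Set $N_e = N \times \{1\}$ and $N_{\bar e} = \{1\} \times N$. Both are normal in $E$. So there is a unique way to define a subgroup $N_f \cong N$ for every oriented edge $f$ so that $N_{gf} = gN_fg^{-1}$ for all $g \in G$. By construction $N_f$ fixes $f$.

\begin{lem} \label{lem:halftree}
If $f'$ follows $f$, then $N_{f'} \leq N_f$. Consequently, $N_f$ fixes every vertex outside $T_f$.
\end{lem}

\begin{proof}
By equivariance, and by the symmetry between $V$ and $V'$, it suffices to treat $f = \bar e$. The edges following $\bar e$ are the edges $be$ with $b \in B \leq V$ and $b(0) \neq 0$. Inside $V$, the subgroup $N_e$ is the coordinate of $N^{D^+}$ indexed by $0$, so $N_{be}$ is the coordinate indexed by $b(0)$. On the other hand $N_{\bar e} = \{1\} \times (N \wr A)$, which contains every coordinate indexed by $D$. This proves the first assertion.

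If $u \notin T_f$, then there is a path $f_0, \ldots, f_k = f$ with $o(f_0) = u$ in which each edge follows the previous one. Hence $N_f \leq N_{f_0}$, and $N_{f_0}$ fixes $u$.
\end{proof}

\begin{lem} \label{lem:faithful}
The action of $G$ on $T$ is faithful.
\end{lem}

\begin{proof}
The kernel $Z$ is contained in $E$ and is normal in $G$. By \eqref{eq:levels}, it is enough to show that $Z \leq N(j) \times N(j)$ for every $j$. This is clear for $j = 0$. Suppose it holds for some $j$.

Regard $Z$ as a normal subgroup of $V = N \wr B$. Its image in $B$ is normal and fixes $0$, so $Z \leq N^{D^+}$. The coordinate indexed by $0$ of every element of $Z$ lies in $N(j)$. Since $Z$ is normalized by the transitive group $B$, it follows that $Z \leq N(j)^{D^+}$. Thus for $(p,q) \in Z$ we have $\psi(q) \in N(j)^D$, which means that $q \in N(j+1)$. The same argument in $V'$ gives $p \in N(j+1)$.
\end{proof}

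\subsection{Simplicity}

\begin{prop} \label{prop:simple}
The group $G$ is simple and non-amenable.
\end{prop}

\begin{proof}
An amalgam in which the edge group has index at least three in both factors contains a non-abelian free group, so $G$ is non-amenable.

Let $K$ be a normal subgroup of $G$ containing an element $k \neq 1$. By Lemma \ref{lem:faithful} there is a vertex $u$ with $ku \neq u$. Since $u$ has degree at least three, there is an edge $f$ with origin $u$ such that $T_f$ contains neither $ku$ nor $k^{-1}u$. Then $T_f$ is a component of $T \setminus \{u\}$ not containing $ku$, and $kT_f$ is a component of $T \setminus \{ku\}$ not containing $u$. Hence $T_f \cap kT_f = \emptyset$.

Let $g,h \in N_f$. By Lemma \ref{lem:halftree}, the elements $g$ and $h$ are supported in $T_f$, while $h' = kh^{-1}k^{-1}$ is supported in $kT_f$. The action is faithful, so $h'$ commutes with $g$ and $h$. Since $hh' = [h,k] \in K$, we obtain
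\[
[g,h] = [g,hh'] \in K.
\]
As $N$ is perfect, $N_f \leq K$. An edge following $f$ lies in the other orbit of oriented edges, so by Lemma \ref{lem:halftree} the group $K$ contains both $N_e$ and $N_{\bar e}$. Thus $K \cap V$ is a normal subgroup of $N \wr B$ containing $N^{D^+}$ and $A$. Since $B$ is simple, $V \leq K$. Similarly $V' \leq K$, and so $K = G$.
\end{proof}

\section{An ideal in the reduced C*-algebra} \label{sec:ideal}

In this section we show that $G$ is not C*-simple. One could appeal to the criterion of \cite{L2017}, but in the present setting the ideal is easy to write down.

\begin{prop} \label{prop:ideal}
Let $g \in N_e$ and $h \in N_{\bar e}$ be non-trivial. Then
\[
y = (1-\lambda_G(g))(1-\lambda_G(h))
\]
generates a non-zero proper closed ideal of $\ca_r(G)$.
\end{prop}

\begin{proof}
The elements $1$, $g$, $h$, $gh$ of $E$ are distinct, so $y \neq 0$. Since $E$ is amenable, the quasi-regular representation $\pi = \lambda_{G/E}$ is weakly contained in $\lambda_G$. It therefore extends to a unital $*$-representation of $\ca_r(G)$, and it suffices to show that $\pi(y) = 0$.

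Identify $G/E$ with the set of unoriented edges of $T$. The edge $e$ is fixed by both $g$ and $h$. Every other edge has both of its endpoints outside $T_e$ or both of them outside $T_{\bar e}$. By Lemma \ref{lem:halftree}, every edge $f$ is thus fixed by $g$ or by $h$. So $\delta_f$ is annihilated by one of the commuting operators $1-\pi(g)$ and $1-\pi(h)$, and hence by $\pi(y)$.
\end{proof}

\begin{rem}
The amenable subgroup $E$ is infinite, and it is commensurated in $G$ because $T$ is locally finite. It is therefore normalish in the sense of \cite[Definition 6.1]{BKKO}. By \cite[Theorem 6.2]{BKKO}, any group with the properties in Theorem \ref{thm:main} has to contain an amenable normalish subgroup.
\end{rem}

\section{Finite presentation} \label{sec:presentation}

In this section we show that the relations of $N$ need not be imposed, because they follow from the gluing. Set
\[
\widehat V = P \wr B, \qquad \widehat E = P \times P,
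\]
and define $\widehat\alpha, \widehat\beta : \widehat E \to \widehat V$ by $\widehat\alpha(p,q) = (p,\psi(q))$ and $\widehat\beta(p,q) = (q,\psi(p))$. These homomorphisms lift $\alpha$ and $\beta$. The pairs $(p,q)$ with $p,q \in A \cup C$ generate $\widehat E$, so the group $G_d$ in \eqref{eq:presentation} is the pushout of
\begin{equation} \label{eq:pushout}
\widehat V \xleftarrow{\ \widehat\alpha\ } \widehat E \xrightarrow{\ \widehat\beta\ } \widehat V.
\end{equation}
The group $\widehat V$ is a finite extension of the finitely presented group $P^{d+1}$. Hence $G_d$ is finitely presented.

\begin{prop} \label{prop:pushout}
The quotient maps $\widehat V \to V$ and $\widehat V \to V'$ induce an isomorphism $G_d \to G$.
\end{prop}

\begin{proof}
Let $i, i' : \widehat V \to G_d$ be the two canonical homomorphisms, so that $i \circ \widehat\alpha = i' \circ \widehat\beta$. We claim that for every $j$, both $i$ and $i'$ are trivial on $R_j^{D^+}$. This is clear for $j = 0$.

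Suppose that the claim holds for $j$, and let $r \in R_{j+1}$. Then $\widehat\beta(r,1) = (1,\psi(r))$ lies in $R_j^{D^+}$, and therefore
\[
i(\widehat\alpha(r,1)) = i'(\widehat\beta(r,1)) = 1.
\]
The element $\widehat\alpha(r,1)$ has $r$ in the coordinate indexed by $0$ and is trivial elsewhere. Conjugating by $B$, we see that $i$ is trivial on $R_{j+1}^{D^+}$. By symmetry, so is $i'$. This proves the claim.

It follows that $i$ and $i'$ factor through $\widehat V / R^{D^+} = N \wr B$. The resulting homomorphisms $V \to G_d$ and $V' \to G_d$ agree on $E$, since $\widehat E \to E$ is surjective. They define a homomorphism $G \to G_d$, which is inverse to the natural map $G_d \to G$ on each of the two generating subgroups.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:precise}]
By Proposition \ref{prop:pushout}, the finitely presented group $G_d$ is isomorphic to $G$. Assertion (1) follows from Proposition \ref{prop:amenable} and Lemma \ref{lem:faithful}. By Proposition \ref{prop:simple} the group is simple and non-amenable. Its amenable radical is therefore trivial, and Theorem \ref{thm:bkko} gives (2). Assertion (3) is Proposition \ref{prop:ideal}.

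It remains to distinguish the groups $G_d$. A non-trivial finite subgroup of $G_d$ fixes a vertex of $T$. Since the action is faithful, it fixes some vertex whose $d+1$ edges it permutes non-trivially. If the subgroup is simple, it therefore embeds in $\Sym(d+1)$. For $m > d$ the group $G_m$ contains $\Alt(m+1)$, whose order exceeds $(d+1)!$. Hence $G_m$ is not isomorphic to $G_d$.
\end{proof}

\section{Higher finiteness properties} \label{sec:finiteness}

In this section we prove Theorem \ref{thm:finiteness}. We build a complex of finite type with fundamental group $G$, and we study the homology of its universal cover in degrees two and three. All homology is taken with integer coefficients.

\subsection{A tree of spaces}
The group $P$ is finitely generated and virtually free. So $\widehat V$ and $\widehat E$ have classifying spaces with finitely many cells in each dimension. Realize $\widehat\alpha$ and $\widehat\beta$ by cellular maps between these spaces, and let $Y$ be the double mapping cylinder corresponding to \eqref{eq:pushout}. Then $Y$ has finitely many cells in each dimension. By van Kampen's theorem and Proposition \ref{prop:pushout}, we have $\pi_1(Y) = G$.

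The three groups in \eqref{eq:pushout} map onto the subgroups $V$, $E$ and $V'$ of $G$, with kernels $R^{D^+}$, $R \times R$ and $R^{D^+}$. Hence the universal cover $\widetilde Y$ is a tree of spaces over $T$. It contains a classifying space $Y_u$ of $R^{D^+}$ for every vertex $u$, and a classifying space $Y_f = Y_{\bar f}$ of $R \times R$ for every edge. The cylinder $Y_f \times [0,1]$ is glued to $Y_{o(f)}$ and $Y_{t(f)}$. This gives a Mayer--Vietoris sequence of $G$-modules
\begin{equation} \label{eq:mv}
\cdots \to H_{n+1}(\widetilde Y) \to \bigoplus_{f \in Ge} H_n(Y_f) \xrightarrow{\ \partial_n\ } \bigoplus_u H_n(Y_u) \to H_n(\widetilde Y) \to \cdots,
\end{equation}
where $\partial_n$ is the map induced by the gluing at the origin minus the map induced by the gluing at the terminus.

\subsection{The maps in the exact sequence}
The normal subgroup $R$ of $P = A * C$ meets $A$ and $C$ trivially, so it is free by the Kurosh subgroup theorem. It is non-trivial, since otherwise \eqref{eq:layered} would embed $P \times P$ in the virtually free group $P$. Thus $M = H_1(R)$ is a non-zero free abelian group, and $H_2(R) = 0$. Let $M^{(j)}$ be the image of $R_j$ in $M$. These subgroups are invariant under conjugation by $P$. They increase from $M^{(0)} = 0$, and their union is $M$.

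Write $M_e$ and $M_{\bar e}$ for the two summands of $H_1(Y_e) = M \oplus M$. The stabilizer $E$ preserves each summand together with its filtration. Translating by $G$, we obtain a filtered group $M_f$ for every oriented edge $f$, such that $H_1(Y_f) = M_f \oplus M_{\bar f}$.

On fundamental groups, the gluing map $Y_e \to Y_v$ is
\[
\mathrm{id} \times \psi : R \times R \to R \times R^D,
\]
and the gluing map $Y_e \to Y_{v'}$ is the same with the two factors interchanged. The groups $V$ and $V'$ permute the $d+1$ summands of $H_1(Y_v)$ and $H_1(Y_{v'})$ in the same way as they permute the adjacent edges. So the gluing at the origin of each edge gives identifications
\[
H_1(Y_u) = \bigoplus_{o(f) = u} M_f.
\]
The gluing at the terminus is then described by homomorphisms
\[
\Psi : M_f \to \bigoplus_{f' \text{ follows } f} M_{f'}
\]
induced by $\psi$. They have two properties.
\begin{enumerate}
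\item[(a)] Each of them is surjective, by \eqref{eq:psiR}.
\item[(b)] Each of them maps $M_f^{(j+1)}$ into $\bigoplus_{f'} M_{f'}^{(j)}$, by the definition of $R_{j+1}$.
\end{enumerate}
We regard $\Psi$ as an endomorphism of $\bigoplus_f M_f$, where the sum runs over all oriented edges. By (b), $\Psi^j$ vanishes on each $M_f^{(j)}$.

By the K\"unneth formula, the cross product identifies $H_2(Y_f)$ with $M_f \otimes M_{\bar f}$. Likewise, $H_2(Y_u)$ is spanned by the cross products $m \times m'$ with $m \in M_f$ and $m' \in M_{f'}$, for distinct edges $f$ and $f'$ with origin $u$. Put $\eps(f) = 1$ for $f \in Ge$ and $\eps(f) = -1$ for $f \in G\bar e$. By the naturality of the cross product, for $m \in M_f$ and $n \in M_{\bar f}$ we have
\begin{align}
\partial_1(m) &= \eps(f)\,(m - \Psi m), \label{eq:d1} \\
\partial_2(m \times n) &= \eps(f)\,(m \times \Psi n - \Psi m \times n). \label{eq:d2}
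\end{align}
In \eqref{eq:d2}, the first term lies in $H_2(Y_{o(f)})$ and the second in $H_2(Y_{t(f)})$.

\begin{lem} \label{lem:H2}
We have $H_2(\widetilde Y) = 0$.
\end{lem}

\begin{proof}
By \eqref{eq:mv}, we must show that $\partial_1$ is injective and that $\partial_2$ is surjective. By \eqref{eq:d1}, the map $\partial_1$ is a change of signs on the summands of $\bigoplus_f M_f$ followed by $1 - \Psi$. Every element is annihilated by a power of $\Psi$, so $1-\Psi$ is injective.

Now let $f$ and $f'$ be distinct edges with the same origin, and let $m \in M_f^{(j)}$ and $m' \in M_{f'}$. We show by induction on $j$ that $m \times m'$ lies in the image of $\partial_2$. For $j = 0$ we have $m = 0$. Suppose $j \geq 1$. Since $f'$ follows $\bar f$, property (a) provides $n \in M_{\bar f}$ with $\Psi n = m'$. By \eqref{eq:d2},
\[
m \times m' = \eps(f)\, \partial_2(m \times n) + \Psi m \times n.
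\]
By (b), the last term is a sum of products $m'' \times n$ with $m'' \in M_{f''}^{(j-1)}$. Here $f''$ follows $f$, so it is distinct from $\bar f$ and has the same origin. These products lie in the image of $\partial_2$ by the inductive hypothesis.
\end{proof}

\begin{lem} \label{lem:H3}
The $\bZ G$-module $H_3(\widetilde Y)$ is not finitely generated.
\end{lem}

\begin{proof}
By \eqref{eq:mv}, the module $H_3(\widetilde Y)$ maps onto $\ker \partial_2$. Let $W_k$ be the subgroup of $\bigoplus_{f \in Ge} H_2(Y_f)$ spanned by the products $m \times n$ with $m \in M_f^{(k)}$ and $n \in M_{\bar f}^{(k)}$. The $W_k$ form an increasing sequence of submodules whose union is the whole direct sum. It is therefore enough to find, for each $k \geq 1$, an element of $\ker \partial_2$ outside $W_k$.

Applying (b) to the first non-zero term of the filtration, we see that every $M_f$ contains a non-zero element annihilated by $\Psi$. Choose a path $f_0, \ldots, f_k$ in which each edge follows the previous one. Choose non-zero elements $m_k \in M_{f_k}$ and $n_0 \in M_{\bar f_0}$ with $\Psi m_k = 0$ and $\Psi n_0 = 0$. By (a), we can successively choose $m_{i-1} \in M_{f_{i-1}}$ and $n_i \in M_{\bar f_i}$ such that
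\[
\Psi m_{i-1} = m_i, \qquad \Psi n_i = n_{i-1}, \qquad 1 \leq i \leq k.
\]
Set $z = \sum_{i=0}^k \eps(f_i)\, m_i \times n_i$. By \eqref{eq:d2},
\[
\partial_2 z = \sum_{i=1}^{k} m_i \times n_{i-1} - \sum_{i=0}^{k-1} m_{i+1} \times n_i = 0.
\]
The component of $z$ in $H_2(Y_{f_0}) = M_{f_0} \otimes M_{\bar f_0}$ is $\pm m_0 \otimes n_0$. If $z$ belonged to $W_k$, then this component would be annihilated by $\Psi^k \otimes \mathrm{id}$. But its image is $\pm m_k \otimes n_0$, which is non-zero because $M$ is free abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finiteness}]
By Lemma \ref{lem:H2} and the Hurewicz theorem, $\pi_2(Y) = 0$. So a classifying space for $G$ can be obtained from $Y$ by attaching cells of dimension at least four. Its $3$-skeleton is that of $Y$, which is finite. Hence $G$ is of type $F_3$.

By Lemma \ref{lem:H2} again, the cellular chains of $\widetilde Y$ form an exact sequence
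\[
C_3 \to C_2 \to C_1 \to C_0 \to \bZ \to 0
\]
in which the $C_n$ are finitely generated free $\bZ G$-modules. If $G$ were of type $FP_4$, then the kernel of $C_3 \to C_2$ would be finitely generated \cite[Proposition VIII.4.3]{Brown}. So would its quotient $H_3(\widetilde Y)$, contrary to Lemma \ref{lem:H3}.
\end{proof}

\section{Limits and algorithms} \label{sec:consequences}

In this section we deduce the two corollaries stated in the introduction. Recall that the space of $k$-generated marked groups is the set of normal subgroups of the free group $\mathbb{F}_k$, with the topology inherited from $\{0,1\}^{\mathbb{F}_k}$.

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
Write $G_d = \mathbb{F}_k / K$, where $K$ is the normal closure of a finite set $r_1,\ldots,r_m$, and choose $s \in \mathbb{F}_k \setminus K$. The normal subgroups that contain $r_1,\ldots,r_m$ but not $s$ form an open set. Each of them is a proper normal subgroup containing $K$, and so is equal to $K$ because $G_d$ is simple. Thus $G_d$ is an isolated point. It has the unique trace property and is not C*-simple.
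\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
From a finite presentation of a group $H$, we can write down a finite presentation of $G_5 * H$. If $H$ is trivial, then this group has the unique trace property and is not C*-simple. Paschke and Salinas \cite{PS} proved that a free product of two non-trivial groups, not both of order two, is C*-simple and has the unique trace property. This applies to $G_5 * H$ when $H$ is non-trivial. An algorithm as in the statement would therefore decide whether a finite presentation defines the trivial group. This is impossible by the Adian--Rabin theorem \cite{Rabin}.
\end{proof}

\begin{rem}
The groups $G_d$ have torsion, are not residually finite, and are not of type $FP_4$. We do not know whether a group with trivial amenable radical must be C*-simple if it is of type $F_\infty$, if it is residually finite, or if it is both finitely presented and torsion-free.
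\end{rem}

\begin{thebibliography}{99}

\bibitem{BKN} L. Bartholdi, V. A. Kaimanovich and V. Nekrashevych, \emph{On amenability of automata groups}, Duke Math. J. \textbf{154} (2010), 575--598.

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{C*-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem{Bri} J. Brieussel, \emph{Amenability and non-uniform growth of some directed automorphism groups of a rooted tree}, Math. Z. \textbf{263} (2009), 265--293.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{BIO} R. S. Bryder, N. A. Ivanov and T. Omland, \emph{C*-simplicity of HNN extensions and groups acting on trees}, Ann. Inst. Fourier \textbf{70} (2020), 1497--1543.

\bibitem{BM} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 113--150.

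\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{G1998} R. I. Grigorchuk, \emph{An example of a finitely presented amenable group not belonging to the class EG}, Sb. Math. \textbf{189} (1998), 75--95.

\bibitem{HO} U. Haagerup and K. K. Olesen, \emph{Non-inner amenability of the Thompson groups $T$ and $V$}, J. Funct. Anal. \textbf{272} (2017), 4838--4852.

\bibitem{IO} N. A. Ivanov and T. Omland, \emph{C*-simplicity of free products with amalgamation and radical classes of groups}, J. Funct. Anal. \textbf{272} (2017), 3712--3741.

\bibitem{KK} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced C*-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{L2017} A. Le Boudec, \emph{C*-simplicity and the amenable radical}, Invent. Math. \textbf{209} (2017), 159--174.

\bibitem{LM} A. Le Boudec and N. Matte Bon, \emph{Subgroup dynamics and C*-simplicity of groups of homeomorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 557--602.

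\bibitem{Nek} V. Nekrashevych, \emph{Finitely presented groups associated with expanding maps}, in: Geometric and cohomological group theory, London Math. Soc. Lecture Note Ser. 444, Cambridge University Press, 2018, 115--171.

\bibitem{N1986} P. M. Neumann, \emph{Some questions of Edjvet and Pride about infinite groups}, Illinois J. Math. \textbf{30} (1986), 301--316.

\bibitem{OpenAI} OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Oz} N. Ozawa, \emph{Proximality and selflessness for group C*-algebras}, arXiv:2508.07938.

\bibitem{PS} W. L. Paschke and N. Salinas, \emph{C*-algebras associated with free products of groups}, Pacific J. Math. \textbf{82} (1979), 211--221.

\bibitem{P1975} R. T. Powers, \emph{Simplicity of the C*-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

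\bibitem{Rabin} M. O. Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. \textbf{67} (1958), 172--194.

\bibitem{Rob} L. Robert, \emph{Selfless C*-algebras}, Adv. Math. \textbf{478} (2025).

\bibitem{R1999} C. E. R\"over, \emph{Constructing finitely presented simple groups that contain Grigorchuk groups}, J. Algebra \textbf{220} (1999), 284--313.

\bibitem{STW} C. Schafhauser, A. Tikuisis and S. White, \emph{Nuclear C*-algebras: 99 problems}, arXiv:2506.10902.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{T1970} J. Tits, \emph{Sur le groupe des automorphismes d'un arbre}, in: Essays on topology and related topics, Springer, 1970, 188--211.

\end{thebibliography}
\end{document}
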